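\documentclass[10pt,letterpaper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\inv}{^{-1}}
\newcommand{\ch}[1]{#1^\vee}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\newcommand{\dW}{{}^\delta W}
\newcommand{\dN}{{}^\delta N}
\newcommand{\ot}{\tilde o}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1.}\ }

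\begin{document}
\title{Lifting Weyl group elements by counting sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an algebraically closed field $F$, a connected reductive group $G$
over $F$, and a maximal torus $T$, with normalizer $N$, root system
$\Delta$ and Weyl group $W$. Adams and He \cite{AH} studied the extension
\begin{equation}\label{e:exact}
1\to T\to N\to W\to 1.
\end{equation}
They decided for which simple groups it splits, and found the orders of
the lifts of elliptic and regular elements. We give a short, elementary
proof of their three main theorems.

As in \cite{AH} we allow a twist by an automorphism $\delta$ of $G$ which
has finite order and preserves a pinning containing $T$. Put
$\dN=N\rtimes\langle\delta\rangle$ and
$\dW=W\rtimes\langle\delta\rangle$. A \emph{lift} of $w\in W\delta$ is a
preimage in $\dN$. The order of $w$ is $o(w)$, and the least order of a
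lift is $\ot(w,G)$. The element $w$ is \emph{elliptic} if it fixes no
nonzero vector in the span of the roots. It is \emph{regular} if it has an
eigenvector in $X_*(T)\otimes\C$ on which no root vanishes. The
\emph{principal involution} of $G$ is the central element
$z_G=\prod_{\alpha>0}\ch\alpha(-1)$. A simple group may have a finite
center, and $W$ \emph{lifts} to $G$ if \eqref{e:exact} splits.

The first theorem is \cite[Theorem A]{AH}, together with the complete list
from \cite[Section 4]{AH}.

\begin{thmA}
In characteristic $2$ the Tits group maps isomorphically onto $W$, so $W$
lifts. In any other characteristic, $W$ lifts to a simple group $G$ if and
only if one of the following holds.
\begin{enumerate}
\item $G$ has type $A$ and $|Z(G)|$ is odd.
\item $G$ is isomorphic to $\SO(2n+1)$, $\SO(2n)$ or $\PSO(2n)$ for some $n$.
\item $G$ has type $G_2$.
\end{enumerate}
\end{thmA}

Case (2) includes $\SL(4)/\pm I\simeq\SO(6)$, $\PSp(4)\simeq\SO(5)$ and
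$\mathrm{Semispin}(8)\simeq\SO(8)$. Most of the theorem goes back, for
compact groups, to Curtis, Wiederhold and Williams \cite{CWW}. It was also
obtained independently by Galt; see \cite{AGS} for references.

\begin{thmB}
Let $\operatorname{char}F\ne2$ and $w\in W\delta$.
\begin{enumerate}
\item If $G$ is simple and $w$ is elliptic then $\ot(w,\Gad)=o(w)$. The
only exceptions are the class $A_3+\tilde A_1$ in type $F_4$, and the
classes in type $C_n$ singled out by Theorem C(2).
\item If $w$ is regular then $\ot(w,\Gad)=o(w)$.
\end{enumerate}
\end{thmB}

In types $B_n,C_n,D_n$ (with $\delta^2=1$) an elliptic element is a signed
permutation whose cycles are all negative. Their lengths form a partition
$(a_1,\dots,a_l)$ of $n$. Let $2^k$ be the largest power of $2$ dividing
some $a_i$, and let $m$ be the sum of the parts divisible by $2^k$. In
types $B_n$ and $D_n$ let $\epsilon$ be the image in $G$ of the nontrivial
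element of $\ker(\Spin\to\SO)$.

\begin{thmC}
Let $\operatorname{char}F\ne2$ and let $G$ be simple. Let $g$ be a lift of
an elliptic element $w\in W\delta$ of order $d$.
\begin{enumerate}
\item In type $A$, $g^d=z_G$.
\item If $G=\Sp(2n)$ then $g^d\ne1$. If $G=\PSp(2n)$ then $g^d=1$ if and
only if $m=n$, that is, all $a_i$ have the same $2$-adic valuation.
\item In type $B_n$, $g^d=\epsilon^{m(m+1)/2}$. In type $D_n$, with
$\delta^2=1$, $g^d=\epsilon^{m(m-1)/2}$. In particular $g^d=1$ if $G$ is
adjoint or $G\simeq\SO(2n)$.
\item In types ${}^3D_4$, $G_2$, $E_6$, ${}^2E_6$ and $E_8$, $g^d=1$. In
type $E_7$, $g^d=1$ if $4\mid d$ and $g^d=z_G$ otherwise; $z_G$ is trivial
exactly when $G$ is adjoint. In type $F_4$, $g^d\ne1$ if and only if $w$
lies in the class $A_3+\tilde A_1$.
\end{enumerate}
\end{thmC}

This includes the refinements for spin groups and for simply connected
$E_7$ given in \cite[Sections 8 and 9]{AH}.

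For $\delta=1$ the elliptic case was settled earlier by Zaremsky
\cite{Z}, who worked through Carter's list of conjugacy classes
\cite{Carter}. The proof in \cite{AH} uses good elements of the braid
monoid and the computer-generated tables of \cite{GM,GKP}. For regular
elements it uses a theorem of Brou\'e and Michel \cite{BM}; see also
\cite{RLYG}. Adams, He and Nie \cite{AHN} later gave a uniform algorithm
which finds the conjugacy class of a lift from the eigenspaces of $w$.
Romano \cite{Romano} has a uniform construction of a lift of order $o(w)$
to the automorphism group of a simply laced Lie algebra, for $w$ elliptic.

We replace the class-by-class work with one formula, valid for every type,
isogeny and twist. For $w\in W\delta$ of even order $d$ set
$$
\Delta_w=\{\alpha\in\Delta\mid w^{d/2}\alpha=-\alpha\},\qquad
z_w=\prod_{\alpha\in\Delta_w,\ \alpha>0}\ch\alpha(-1).
$$
For $d$ odd set $\Delta_w=\emptyset$ and $z_w=1$. Thus $z_w$ is the
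principal involution of the Levi subgroup $L_w$ with roots $\Delta_w$.
Write $(T^w)^0$ for the identity component of the fixed points of $w$ on
$T$.

\begin{thmD}
Let $w\in W\delta$ have order $d$. The $d$-th powers of the lifts of $w$
form the coset $z_w(T^w)^0$. Hence $\ot(w,G)=d$ if $z_w\in(T^w)^0$, and
$\ot(w,G)=2d$ otherwise. If $G$ is semisimple and $w$ is elliptic, every
lift $g$ satisfies $g^d=z_w$.
\end{thmD}

We have not found this formula in the literature. Both it and Theorem B(2)
come from counting the sign changes along a $w$-orbit of roots. A parity
argument then evaluates every root on $z_w$ (Proposition \ref{p:roots}),
and Theorems B(1) and C are read off. The negative cases of Theorem A all
follow from one lemma on commuting reflections (Lemma \ref{l:obstruction}).
We use standard facts about root systems and reductive groups, and no
result of \cite{AH}. No list of conjugacy classes in an exceptional Weyl
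group is needed, other than to supply names.

Several ingredients are borrowed. Lemma \ref{l:signs} is the cocycle
formula of Langlands and Shelstad \cite[Lemma 2.1.A]{LS} in iterated form;
see also \cite{Rostami,Adrian}. Separating the orbits of roots into
symmetric and asymmetric ones also comes from \cite{LS}. The parity of
$(\alpha,w^{d/2}\alpha)$ is known to govern the order of lifts of lattice
isometries to vertex algebras \cite{Lepowsky,Borcherds}, and
Proposition \ref{p:roots} adapts this idea to all root systems. The
rotation argument of Section \ref{s:regular} is the one behind the braid
identities of \cite{BM,HN}. Finally, the splittings in the classical types
are the usual ones, and the commutator computed in
Lemma \ref{l:obstruction} occurs in \cite[Section 4]{AH}, where it is used
to compare two splittings.

\section{The Tits group}\label{s:tits}

Write $X^*$ and $X_*$ for the character and cocharacter lattices of $T$,
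and fix a $\dW$-invariant inner product on the span of the roots. Outside
characteristic $2$, a cocharacter $\mu$ satisfies $\mu(-1)=1$ if and only
if $\mu\in2X_*$.

Each root $\beta$ gives a homomorphism $\SL(2)\to G$, with image $G_\beta$.
The image $\tau$ of any antidiagonal matrix is a lift of $s_\beta$ with
$\tau^2=\ch\beta(-1)$. The group $G_\beta$ commutes with
$\ker\beta\subset T$. It also commutes with $G_{\beta'}$ if $\beta$ and
$\beta'$ are \emph{strongly orthogonal}, meaning that they are orthogonal
and $\beta\pm\beta'\notin\Delta$.

The pinning selects one such lift $\sigma_\beta$ for each simple root
$\beta$, and these generate the Tits group. They satisfy the braid
relations (\cite{Tits}, \cite[9.3]{Springer}) and are permuted by $\delta$.
So there is a well defined section $\sigma:\dW\to\dN$, given by
$$
\sigma(s_{\beta_1}\cdots s_{\beta_r}\delta^j)
=\sigma_{\beta_1}\cdots\sigma_{\beta_r}\delta^j
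$$
whenever $s_{\beta_1}\cdots s_{\beta_r}$ is reduced. By the sign of a root
we mean whether it is positive or negative.

\begin{lemma}\label{l:signs}
Let $x_1,\dots,x_k\in\dW$, and let $c(\alpha)$ be the number of sign
changes in the sequence
$\alpha,\ x_1\alpha,\ x_2x_1\alpha,\ \dots,\ x_k\cdots x_1\alpha$. Then
$$
\sigma(x_k)\cdots\sigma(x_1)=\sigma(x_k\cdots x_1)
\prod_{\alpha>0}\ch\alpha(-1)^{\lfloor c(\alpha)/2\rfloor}.
$$
\end{lemma}

\begin{proof}
A root changes sign at most once along a reduced expression, so expanding
each $x_i$ into a reduced expression alters neither side. We may therefore
assume each $x_i$ is $\delta$ or a simple reflection, and induct on $k$.
Put $y=x_{k-1}\cdots x_1$. If $x_k=\delta$ then
$\delta\sigma(y)=\sigma(\delta y)$, and the last step does not affect $c$.

If $x_k=s_\beta$, the last step affects $c$ at only one positive root
$\alpha$, the one with $y\alpha=\pm\beta$. If $y\alpha=\beta$ then
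$\sigma_\beta\sigma(y)=\sigma(s_\beta y)$, and $c(\alpha)$ passes from an
even number to the next odd one. If $y\alpha=-\beta$ then
$\sigma(y)=\sigma_\beta\sigma(s_\beta y)$, so
$$
\sigma_\beta\sigma(y)=\ch\beta(-1)\sigma(s_\beta y)
=\sigma(s_\beta y)\ch\alpha(-1),
$$
and $c(\alpha)$ passes from an odd number to the next even one. The formula
persists in both cases.
\end{proof}

In characteristic $2$ the lemma says that $\sigma$ is a homomorphism. The
Tits group is then $\sigma(W)\simeq W$, which is the first assertion of
Theorem A. From now on we assume $\operatorname{char}F\ne2$. (Theorem D in
characteristic $2$ is covered by the proof below, without change.)

Now let $w\in W\delta$ have order $d$. The sequence
$\alpha,w\alpha,\dots,w^d\alpha=\alpha$ has an even number of sign changes,
say $2\kappa(\alpha)$. Taking every $x_i$ equal to $w$ gives
\begin{equation}\label{e:power}
\sigma(w)^d=\prod_{\alpha>0}\ch\alpha(-1)^{\kappa(\alpha)}.
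\end{equation}
The sequence is cyclic, so
$\kappa(w\alpha)=\kappa(\alpha)=\kappa(-\alpha)$. Also
$\ch\alpha(-1)=(-\ch\alpha)(-1)$. We may therefore take the product in
\eqref{e:power} over any set of representatives of the pairs $\pm\alpha$.

\section{Involutions}\label{s:involutions}

\begin{proof}[Proof of Theorem D]
For $t\in T$ we have $(t\sigma(w))^d=\nu(t)\sigma(w)^d$, where
$\nu(t)=t\,w(t)\cdots w^{d-1}(t)$. The image of $\nu$ is a connected
subgroup of $T^w$, and it contains all $d$-th powers in the torus
$(T^w)^0$. So it equals $(T^w)^0$, and we must show that
$\sigma(w)^d\in z_w(T^w)^0$. We group the factors of \eqref{e:power} by
orbits. Let $O$ be the $\langle w\rangle$-orbit of a root $\alpha$.

Suppose $-\alpha\notin O$. Then $O\cup-O$ does not meet $\Delta_w$. Its
contribution to \eqref{e:power} is $\mu(-1)^{\kappa(\alpha)}$, with
$\mu=\sum_{\beta\in O}\ch\beta$. This lies in $(T^w)^0$ because $w\mu=\mu$.

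Suppose $-\alpha\in O$, and let $e>0$ be minimal with $w^e\alpha=-\alpha$.
Then $|O|=2e$, so $2e$ divides $d$. The number $c$ of sign changes in
$\alpha,w\alpha,\dots,w^e\alpha$ is odd, and
$$
\kappa(\alpha)=c\cdot\frac d{2e},\qquad
w^{d/2}\alpha=(-1)^{d/2e}\alpha.
$$
Thus $\kappa(\alpha)$ is odd if and only if $\alpha\in\Delta_w$. The orbits
of this kind together contribute exactly $z_w$.

This proves the first assertion. The second follows, since $z_w^2=1$ and
the order of any lift is a multiple of $d$. The third holds because
$(T^w)^0$ is then trivial.
\end{proof}

Next we decide when $z_w$ is central.

\begin{proposition}\label{p:roots}
Let $w\in W\delta$ be elliptic of even order $d$, put $v=w^{d/2}$, and let
$\alpha$ be a root.
\begin{enumerate}
\item Either $v\alpha=\pm\alpha$, or $v\alpha$ is orthogonal to $\alpha$.
\item $\alpha(z_w)=-1$ if and only if $\alpha-v\alpha$ is a root.
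\end{enumerate}
\end{proposition}

\begin{proof}
(1) The integers $c_j=\langle w^j\alpha,\ch\alpha\rangle$ satisfy
$c_j=c_{d-j}$, by invariance of the inner product. The vector
$\sum_{j=0}^{d-1}w^j\alpha$ is fixed by $w$, so it is zero. Hence
$$
0=\sum_{j=0}^{d-1}c_j\equiv c_0+c_{d/2}\equiv
\langle v\alpha,\ch\alpha\rangle\pmod 2.
$$
As $\alpha$ and $v\alpha$ have the same length,
$\langle v\alpha,\ch\alpha\rangle$ is $0$ or $\pm2$, and in the latter case
$v\alpha=\pm\alpha$.

(2) If $v\alpha=\alpha$ then $\alpha$ is orthogonal to $\Delta_w$. If
$v\alpha=-\alpha$ then $\alpha$ is a root of $L_w$, in which $z_w$ is
central. In both cases $\alpha(z_w)=1$ and $\alpha-v\alpha\notin\Delta$.

So let $v\alpha$ be orthogonal to $\alpha$. We have
$\alpha(z_w)=(-1)^{|S|}$, where
$$
S=\{\beta\in\Delta_w\mid
\langle\alpha,\ch\beta\rangle\text{ is odd and positive}\}.
$$
The map $u=-s_\alpha s_{v\alpha}$ is an orthogonal involution. It preserves
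$\Delta$, commutes with $v$ and fixes $\alpha$, so it permutes $S$.
Therefore $|S|$ has the parity of the number of fixed points of $u$ in $S$.
For $\beta\in\Delta_w$ we have $(\beta,v\alpha)=-(\beta,\alpha)$, and so
$$
u\beta=-\beta+\langle\beta,\ch\alpha\rangle(\alpha-v\alpha).
$$
If $\beta\in S$ is fixed, it is a positive multiple of $\alpha-v\alpha$.
It then makes an angle $\pi/4$ with $\alpha$, so
$\langle\alpha,\ch\beta\rangle\langle\beta,\ch\alpha\rangle=2$. The first
factor is odd, so the second is $2$, and $\beta=\alpha-v\alpha$.
Conversely, if $\beta=\alpha-v\alpha$ is a root then $v\beta=-\beta$,
$\langle\alpha,\ch\beta\rangle=1$ and $\langle\beta,\ch\alpha\rangle=2$.
Thus $\beta$ lies in $S$ and is fixed by $u$.
\end{proof}

By (1), if $\alpha-v\alpha$ is a root then its length is $\sqrt2$ times
that of $\alpha$. Since $z_w=1$ for $d$ odd, we obtain the following.

\begin{corollary}\label{c:central}
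If $G$ is simple of type $A$, $D$, $E$ or $G_2$, and $w\in W\delta$ is
elliptic, then $z_w$ is central in $G$.
\end{corollary}

\section{Lifting of the Weyl group}\label{s:lifting}

Here is the obstruction to splitting \eqref{e:exact}.

\begin{lemma}\label{l:obstruction}
Let $\beta_1,\dots,\beta_r$ $(r\ge1)$ be pairwise strongly orthogonal roots
such that
\begin{enumerate}
\item[(a)] $\gamma=\frac12(\beta_1+\dots+\beta_r)$ lies in $X^*$;
\item[(b)] $\frac12(\beta_1^\vee+\beta_j^\vee)\notin X_*$ for all $j>1$.
\end{enumerate}
Then $W$ does not lift to $G$.
\end{lemma}

\begin{proof}
A splitting would give commuting involutions $g_i$ lifting the reflections
$s_i=s_{\beta_i}$. Since $T=\beta_i^\vee(F^\times)\ker\beta_i$, we can write
$g_i=\tau_it_i$, where $\tau_i\in G_{\beta_i}$ is the image of an
antidiagonal matrix and $t_i\in\ker\beta_i$. The $\tau_i$ commute with each
other, and $\langle\gamma,\beta_i^\vee\rangle=1$ for all $i$.

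Evaluating $\gamma$ on $1=g_1^2=\beta_1^\vee(-1)t_1^2$ gives
$$
-1=\gamma(t_1)^2=\prod_{j>1}\beta_j(t_1).
$$
So $b=\beta_j(t_1)\ne1$ for some $j>1$. Put $a=\beta_1(t_j)$. The relation
$g_1g_j=g_jg_1$ says that $s_j(t_1)t_j=s_1(t_j)t_1$, that is,
$$
\beta_j^\vee(b)=\beta_1^\vee(a).
$$
Evaluating $\gamma$ on this gives $b=a$, and evaluating $\beta_j$ gives
$b^2=1$. Thus $a=b=-1$ and $(\beta_1^\vee+\beta_j^\vee)(-1)=1$, contrary
to (b).
\end{proof}

\begin{proof}[Proof of Theorem A]
We use the coordinates of \cite{Bourbaki} for root systems. A group of type
$A_{n-1}$ is $\SL(n)/\mu_k$ with $k\mid n$, and the order of its center has
the parity of $n/k$. First we construct the splittings.

\case{$\SL(n)/\mu_k$ with $n/k$ odd}
Choose $\zeta\in F$ with $\zeta^k=-1$, so that $\zeta^n=-1$ and
$\zeta^2\in\mu_k$. If $p_i$ is the permutation matrix of $(i,i+1)$ then
$\zeta p_i\in\SL(n)$. The Coxeter relations are words of even length, so
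the $\zeta p_i$ satisfy them modulo $\mu_k$.

\case{Orthogonal groups}
Signed permutations act orthogonally on $F^{2n}$ by permuting a hyperbolic
basis $u_{\pm1},\dots,u_{\pm n}$. Those of determinant $1$ give a splitting
for $\SO(2n)$, and hence for $\PSO(2n)$. For $\SO(2n+1)$ take all signed
permutations, and let each act on the additional anisotropic line by its
determinant on $F^{2n}$.

\case{$G_2$}
Let $\{\alpha,\beta\}$ be the simple roots, in either order, and put
$g_\alpha=\ch\beta(-1)\sigma_\alpha$. Since $\langle\alpha,\ch\beta\rangle$
is odd, $s_\alpha(\ch\beta(-1))=\ch\beta(-1)\ch\alpha(-1)$, and so
$g_\alpha^2=1$. The product $g_\alpha g_\beta$ lifts an elliptic element of
order $6$. By Theorem D and Corollary \ref{c:central} its sixth power is
central, hence trivial.

\medskip
For every remaining simple group we exhibit roots as in
Lemma \ref{l:obstruction}.

\case{$\SL(n)/\mu_k$ with $n/k$ even and $(n,k)\ne(4,2)$}
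Take $\beta_i=e_{2i-1}-e_{2i}$ for $1\le i\le n/2$. As a character of the
torus of $\SL(n)$, $\gamma=e_1+e_3+\dots+e_{n-1}$. It is trivial on $\mu_k$
because $k$ divides $n/2$. For $n\ge6$, the vector
$\frac12(\beta_1^\vee+\beta_j^\vee)$ pairs to $\frac12$ with the root
$e_1-e_p$ for any $p\notin\{1,2,2j-1,2j\}$, which gives (b). For $n\le4$
the group is $\SL(n)$, and (b) holds because $X_*\subset\Z^n$.

\case{Type $C_n$, $n\ge2$, other than $\PSp(4)$}
Take $2e_1$ and $2e_2$. Then $\gamma=e_1+e_2$ is a root. The vector
$\frac12(\beta_1^\vee+\beta_2^\vee)=\frac12(e_1+e_2)$ is not in the coroot
lattice $\Z^n$, and for $n\ge3$ it is not even a coweight.

\case{$\Spin(2n+1)$, $n\ge2$, and $F_4$}
Take $e_1+e_2$ and $e_1-e_2$. Then $\gamma=e_1$ is a root. In both cases
$X_*$ consists of the integer vectors with even coordinate sum, so it does
not contain $\frac12(\beta_1^\vee+\beta_2^\vee)=e_1$.

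\case{Types $D_n$, $n\ge4$, and $E_6,E_7,E_8$}
Give the roots squared length $2$ and identify them with the coroots. Take
$e_1\pm e_2$ and $e_3\pm e_4$ in a subsystem of type $D_4$. Then
$\gamma=e_1+e_3$ is a root, and each $\frac12(\beta_1^\vee+\beta_j^\vee)$
is a unit vector. So the lemma applies unless $X_*$ contains a unit vector.
In types $E_6,E_7,E_8$ the shortest nonzero coweights have squared length
$\frac43,\frac32,2$. In type $D_n$ the unit coweights are the $\pm e_i$,
together with their images under triality when $n=4$. If $X_*$ contains one
of them then, up to triality, $X_*\supset\Z^n$, and $G$ is $\SO(2n)$ or
$\PSO(2n)$.
\end{proof}

\section{Regular elements}\label{s:regular}

\begin{proposition}\label{p:regular}
Let $w\in W\delta$ have order $d$. Suppose it has an eigenvector on which
no root vanishes, with eigenvalue $e^{\pm i\theta}$, $0\le\theta\le\pi$.
Then some lift $g$ of $w$ satisfies $g^d=z_G^{\,d\theta/2\pi}$.
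\end{proposition}

\begin{proof}
Let $x$ be the eigenvector. Passing to $\bar x$ if necessary, we may assume
$wx=e^{-i\theta}x$. Multiply $x$ by a scalar so that no root vanishes on
$\operatorname{Re}x$. We may replace $w$ by a $W$-conjugate, and so assume
$\operatorname{Re}x$ is dominant. Then the sign of $w^j\alpha$ is the sign
of the real part of
$$
\langle w^j\alpha,x\rangle=e^{ij\theta}\langle\alpha,x\rangle.
$$
As $j$ runs from $0$ to $d$ this point turns through the angle $d\theta$,
so it crosses the imaginary axis $d\theta/\pi$ times. It never lands on the
axis, and since $\theta\le\pi$ each step makes at most one crossing. Hence
$\kappa(\alpha)=d\theta/2\pi$ for every root $\alpha$, and
\eqref{e:power} shows that $g=\sigma(w)$ has the required property.
\end{proof}

Since $z_G$ maps to $1$ in $\Gad$, this proves Theorem B(2).

\section{Theorem C: classical cases}\label{s:classical}

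In this section and the next, $G$ is simple and $w\in W\delta$ is elliptic
of order $d$. When $d$ is even we write $v=w^{d/2}$. By Theorem D every
lift satisfies $g^d=z_w$, so it only remains to compute $z_w$.

\case{Type $A_{n-1}$}
Here $z_G$ is the image of $(-1)^{n-1}I\in\SL(n)$. If $\delta=1$ then $w$
is an $n$-cycle. For $n$ odd, $z_w=1=z_G$. For $n$ even, $v$ is a product
of $n/2$ disjoint transpositions. The corresponding roots and their
negatives make up $\Delta_w$, so $z_w$ is the image of $-I$, which is
$z_G$.

If $\delta\ne1$ then $w=-p$, where $p$ is a permutation without the
eigenvalue $-1$. All cycles of $p$ are then odd, so $d/2=o(p)$ is odd and
$v=-1$. Thus $\Delta_w=\Delta$ and $z_w=z_G$.

\case{Types $B_n$, $C_n$ and $D_n$, with $\delta^2=1$}
In suitable standard coordinates $w$ is a signed permutation of
$e_1,\dots,e_n$. (For $G\simeq\SO(8)$ the coordinates can be chosen so that
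also $X_*=\Z^4$, because $\delta$ preserves $X_*$.) A positive cycle has a
fixed vector, so all cycles are negative. On the span of a negative cycle
of length $a_i$ we have $w^{a_i}=-1$. Therefore
$d=2\operatorname{lcm}(a_1,\dots,a_l)$, and $v$ acts on this span by
$(-1)^{d/2a_i}$. After renumbering,
\begin{equation}\label{e:v}
ve_i=-e_i\quad(i\le m),\qquad ve_i=e_i\quad(i>m),
\end{equation}
with $m\ge1$ as in the introduction. So $\Delta_w$ is the subsystem $B_m$,
$C_m$ or $D_m$ on the first $m$ coordinates. For each pair $i<j\le m$, the
coroots $e_i\pm e_j$ together contribute $(2e_i)(-1)$ to $z_w$.

In type $C_n$ this contribution is trivial, since $e_i\in X_*$. The
remaining positive coroots are $e_1,\dots,e_m$, so
$z_w=(e_1+\dots+e_m)(-1)$. In $\Sp(2n)$ this has the eigenvalue $-1$ with
multiplicity $2m$. It is never trivial, and it is central exactly when
$m=n$.

In types $B_n$ and $D_n$ we have $(2e_i)(-1)=\epsilon$ for every $i$. The
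pairs $i<j\le m$ therefore contribute $\epsilon^{m(m-1)/2}$. In type $B_n$
the coroots $2e_1,\dots,2e_m$ contribute a further $\epsilon^m$. This
proves parts (1)--(3) of Theorem C.

\section{Theorem C: exceptional cases}\label{s:exceptional}

\case{Types $G_2$, $E_6$, ${}^2E_6$, $E_8$ and adjoint $E_7$}
By Corollary \ref{c:central}, $z_w$ is central. The center has odd order
and $z_w^2=1$, so $z_w=1$.

\case{Type ${}^3D_4$}
Here $G$ is adjoint or $\Spin(8)$. The element $z_w=g^d$ is central and
commutes with $g$, so it is fixed by $\delta$. Triality fixes no nontrivial
element of the center of $\Spin(8)$, so $z_w=1$.

\case{Simply connected $E_7$}
Again $z_w$ lies in the center, which now has order $2$. Give the coroots
squared length $2$, and define a function on the $2$-torsion of $T$ by
$$
q(\mu(-1))=\tfrac12(\mu,\mu)\bmod 2\qquad(\mu\in X_*).
$$
It is well defined because $X_*$ is an even lattice.

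Let $y\in W$ be an involution whose $(-1)$-eigenspace has dimension $r$. We
claim that $q(z_y)\equiv r$. Every such involution is the product of the
reflections in $r$ pairwise orthogonal roots $\beta_i$
\cite[Lemma 5]{Carter}. In a simply laced system these are strongly
orthogonal, so the product of lifts $\tau_i\in G_{\beta_i}$ has square
$(\sum_i\beta_i^\vee)(-1)$. This product lies in the derived group of
$L_y$, for which $y$ is elliptic. Theorem D for that group gives
$z_y=(\sum_i\beta_i^\vee)(-1)$, and the claim follows.

Taking $y=-1$ gives $q(z_G)=1$. So the center is $\{1,z_G\}$, and $q$
distinguishes its two elements. Now $\det w=-1$, because $w$ is an
orthogonal map in odd dimension without the eigenvalue $1$. Hence $d$ is
even, and we may take $y=v$. Then $z_y=z_w$ and
$(-1)^r=\det v=(-1)^{d/2}$. Thus $q(z_w)\equiv d/2$, which says that
$z_w=1$ if $4\mid d$ and $z_w=z_G$ otherwise.

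In the notation of \cite{Carter}, the elliptic classes of order divisible
by $4$ are $E_7(a_2)$, $A_7$ and $2A_3+A_1$. These are the three classes
found in \cite{AH}.

\case{Type $F_4$}
The long roots are $\pm e_i\pm e_j$, and the short roots are $\pm e_i$ and
$\frac12(\pm1,\pm1,\pm1,\pm1)$. The quotient of the root lattice by the
span of the long roots is a Klein four-group. Its three nonzero elements
divide the short roots into three sets of eight. One of these is
$\{\pm e_i\}$, and $W$ permutes them transitively.

Suppose $z_w\ne1$, so that $d$ is even. By Proposition \ref{p:roots} every
long root is trivial on $z_w$. As $G$ is adjoint, evaluation at $z_w$ is a
nontrivial character of the Klein group, and so is trivial on exactly one
of the three sets. Since $w$ fixes $z_w$, it preserves that set. After
conjugating we may assume that $w$ preserves $\{\pm e_i\}$, so that it is a
signed permutation with negative cycles, as in Section \ref{s:classical}.
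For the partitions $(4)$, $(3,1)$, $(2,2)$ and $(1,1,1,1)$, \eqref{e:v}
gives $v=-1$ and $z_w=z_G=1$. Hence the partition is $(2,1,1)$.

Conversely, for this partition $m=2$, and $\alpha=\frac12(1,1,1,1)$
satisfies $\alpha-v\alpha=e_1+e_2\in\Delta$. So $z_w\ne1$ by
Proposition \ref{p:roots}. The signed permutations of this type are all
conjugate, and one of them is
$$
(s_{e_1-e_2}\,s_{e_2-e_3}\,s_{e_2+e_3})\,s_{e_4}.
$$
This is a Coxeter element of a long $A_3$ times the reflection in an
orthogonal short root, so its class is $A_3+\tilde A_1$.

\medskip
This finishes the proof of Theorem C. Applied to $\Gad$, it gives
Theorem B(1).

\begin{remark}
Theorems B and C remain true for a split group and a split torus over any
field of characteristic different from $2$, as observed in \cite{AH}.
Indeed $\sigma$ takes rational values, the lift in
Proposition \ref{p:regular} can be taken to be $\sigma(x)\inv\sigma(xwx\inv)\sigma(x)$
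for some $x\in W$, and all identities can be checked over the algebraic
closure.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} J.~Adams and X.~He, \emph{Lifting of elements of Weyl groups},
J. Algebra \textbf{485} (2017), 142--165; arXiv:1608.00510.

\bibitem{AHN} J.~Adams, X.~He and S.~Nie, \emph{From conjugacy classes in
the Weyl group to semisimple conjugacy classes}, arXiv:1903.04089.

\bibitem{Adrian} M.~Adrian, \emph{A remark on the Kottwitz homomorphism},
Manuscripta Math. \textbf{155} (2018), 1--14.

\bibitem{AGS} I.~Arzhantsev, A.~Galt and A.~Staroletov, \emph{Elements of
finite order in the normalizer of a maximal torus of a semisimple group},
arXiv:2604.08108.

\bibitem{Borcherds} R.~E.~Borcherds, \emph{Monstrous moonshine and monstrous
Lie superalgebras}, Invent. Math. \textbf{109} (1992), 405--444.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie,
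Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{BM} M.~Brou\'e and J.~Michel, \emph{Sur certains \'el\'ements
r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig
associ\'ees}, in Finite reductive groups, Progr. Math. \textbf{141},
Birkh\"auser, 1997, 73--139.

\bibitem{Carter} R.~W.~Carter, \emph{Conjugacy classes in the Weyl group},
Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{CWW} M.~Curtis, A.~Wiederhold and B.~Williams, \emph{Normalizers of
maximal tori}, Lecture Notes in Math. \textbf{418}, Springer, 1974, 31--47.

\bibitem{GKP} M.~Geck, S.~Kim and G.~Pfeiffer, \emph{Minimal length elements
in twisted conjugacy classes of finite Coxeter groups}, J. Algebra
\textbf{229} (2000), 570--600.

\bibitem{GM} M.~Geck and J.~Michel, \emph{``Good'' elements of finite Coxeter
groups and representations of Iwahori--Hecke algebras}, Proc. London Math.
Soc. \textbf{74} (1997), 275--305.

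\bibitem{HN} X.~He and S.~Nie, \emph{Minimal length elements of finite Coxeter
groups}, Duke Math. J. \textbf{161} (2012), 2945--2967.

\bibitem{LS} R.~P.~Langlands and D.~Shelstad, \emph{On the definition of
transfer factors}, Math. Ann. \textbf{278} (1987), 219--271.

\bibitem{Lepowsky} J.~Lepowsky, \emph{Calculus of twisted vertex operators},
Proc. Nat. Acad. Sci. U.S.A. \textbf{82} (1985), 8295--8299.

\bibitem{RLYG} M.~Reeder, P.~Levy, J.-K.~Yu and B.~H.~Gross, \emph{Gradings of
positive rank on simple Lie algebras}, Transform. Groups \textbf{17} (2012),
1123--1190.

\bibitem{Romano} B.~Romano, \emph{On central extensions and simply laced Lie
algebras}, arXiv:1912.10254.

\bibitem{Rostami} S.~Rostami, \emph{On the canonical representatives of a
finite Weyl group}, arXiv:1505.07442.

\bibitem{Springer} T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed.,
Birkh\"auser, 1998.

\bibitem{Tits} J.~Tits, \emph{Normalisateurs de tores. I. Groupes de Coxeter
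\'etendus}, J. Algebra \textbf{4} (1966), 96--116.

\bibitem{Z} M.~C.~B.~Zaremsky, \emph{Representatives of elliptic Weyl group
elements in algebraic groups}, arXiv:1109.5487.

\end{thebibliography}
\end{document}
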